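\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{question}{Question}[section]

\DeclareMathOperator{\SAv}{SAv}
\DeclareMathOperator{\ide}{id}
\DeclareMathOperator{\lis}{is}
\DeclareMathOperator{\lds}{ds}

\begin{document}

\title{Strong Avoidance of Increasing Patterns via a Five-Block Recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burcroff and Defant settled a conjecture of B\'ona and Smith by giving explicit lower and upper bounds for the number of permutations $\pi\in S_{k^3}$ such that neither $\pi$ nor $\pi^2$ contains $12\cdots(k+1)$. We give a short proof of their theorem that needs neither the Robinson--Schensted--Knuth correspondence nor evacuation. The permutations are built by repeatedly inflating $25314$. The same construction improves the lower bound from $k^{k^3/2+O(k^3/\log k)}$ to $k^{k^3+O(k^3/\log k)}$, and it produces examples of order greater than $4$ for every $k\geq 3$.
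\end{abstract}
\maketitle

\section{Introduction}\label{Sec:Intro}

An element $\pi$ of the symmetric group $S_n$ is a bijection of $[n]=\{1,\ldots,n\}$, so it has a square. It is also a word $\pi(1)\cdots\pi(n)$, so it has subsequences. It \emph{avoids} a pattern $\tau\in S_m$ if none of these subsequences is in the same relative order as $\tau$, and it \emph{strongly avoids} $\tau$ if $\pi^2$ avoids $\tau$ as well. We write $\SAv_n(\tau)$ for the set of elements of $S_n$ that strongly avoid $\tau$, and we write $\ide_m$ for the increasing pattern $12\cdots m$.

Strong avoidance was introduced by B\'ona and Smith \cite{BonaSmith} and has been studied further in \cite{ArcherGeary,ArcherGraves,BurcroffDefant,PanGuo}. B\'ona and Smith showed that a permutation strongly avoiding $\ide_{k+1}$ has length at most $k^3$. They attained this length for $k\leq 5$ and conjectured that it can always be attained. Burcroff and Defant proved the conjecture in the following quantitative form. Here $f(a,b)$ counts the standard Young tableaux of the rectangular shape with $a$ rows and $b$ columns, and $f(a,b)=1$ when $ab=0$.

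\begin{theorem}[{\cite[Theorem 1.1]{BurcroffDefant}}]\label{Thm:Main}
If $k\geq 1$, then
\[
\binom{\lfloor k^2/2\rfloor}{\lfloor k^2/4\rfloor}^{k} f\big(\lfloor k/2\rfloor,\lceil k/2\rceil\big)^{2k}
\leq \big|\SAv_{k^3}(\ide_{k+1})\big|\leq f(k^2,k)^2 .
\]
\end{theorem}

The only earlier proof we know is the original one. Like the examples of B\'ona and Smith, it uses skew sums of $k$ blocks of size $k^2$. Each block is then forced to have rotational symmetry, and most of the work lies in counting the symmetric blocks. This is done with the Robinson--Schensted--Knuth correspondence, Sch\"utzenberger's evacuation, and Egge's bijection for self-evacuating tableaux \cite{Egge}.

Our proof uses blocks on which no symmetry is imposed. Square roots of decreasing permutations already occur as blocks in \cite{BonaSmith,BurcroffDefant}. We instead use one such square root, $25314$, as the frame into which blocks are inserted. Two of the five blocks can then be arbitrary extremal permutations for the Erd\H os--Szekeres theorem, and these are easy to count.

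\begin{theorem}\label{Thm:Product}
If $k\geq 1$, then
\[
\big|\SAv_{k^3}(\ide_{k+1})\big|\geq \prod_{i=1}^{\lfloor k/2\rfloor} f(k+1-2i,k)^4 .
\]
\end{theorem}

For $k\geq 3$, a short computation shows that this product is at least the lower bound in Theorem~\ref{Thm:Main}. For $k\leq 2$, the required permutations can simply be listed. The product is $k^{k^3+O(k^3/\log k)}$, whereas the two bounds in Theorem~\ref{Thm:Main} are $k^{k^3/2+O(k^3/\log k)}$ and $k^{2k^3+O(k^3/\log k)}$.

For the upper bound we keep the argument of \cite{BonaSmith,BurcroffDefant}, finishing it with the same count of extremal permutations. The only result we use without proof is the hook-length formula.

\section{Preliminaries and Notation}\label{Sec:Preliminaries}

Let $\lis(w)$ and $\lds(w)$ be the lengths of the longest increasing and the longest decreasing subsequence of a word $w$. Both are $0$ for the empty permutation $\varepsilon$. We compose permutations from right to left and put $\delta_n=n\cdots 21$. Composing $\mu\in S_n$ with $\delta_n$ reverses the order of either its positions or its values, so
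\begin{equation}\label{Eq:Flip}
\lis(\mu\delta_n)=\lis(\delta_n\mu)=\lds(\mu).
\end{equation}

For positive integers $a$ and $b$, let
\[
E(a,b)=\{\pi\in S_{ab}:\lis(\pi)\leq a,\ \lds(\pi)\leq b\}.
\]
The next lemma is classical. Its first part is the Erd\H os--Szekeres theorem \cite{ErdosSzekeres}, and its second part appears in \cite[Exercise 5.1.4.9]{Knuth}. We include the direct proof, which uses Seidenberg's labels \cite{Seidenberg} to obtain Romik's bijection \cite{Romik}, as in the treatment of Czabarka and Wang \cite[Section 3]{CzabarkaWang}.

\begin{lemma}\label{Lem:ES}
If $\pi\in S_n$ satisfies $\lis(\pi)\leq a$ and $\lds(\pi)\leq b$, then $n\leq ab$. Moreover, $|E(a,b)|=f(a,b)^2$.
\end{lemma}

\begin{proof}
Label each position by $(i,j)$, where $i$ and $j$ are the lengths of the longest increasing and the longest decreasing subsequence ending there. Of two positions $x<y$, the position $y$ has the larger $i$ if $\pi(x)<\pi(y)$, and it has the larger $j$ if $\pi(x)>\pi(y)$. Hence the labels are distinct elements of $[a]\times[b]$, and $n\leq ab$.

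If $n=ab$, every label occurs. Let $X(i,j)$ be the position labeled $(i,j)$, and let $Y(i,j)=\pi(X(i,j))$. By the previous paragraph, the positions with a given $j$ carry an increasing subsequence along which $i$ increases, and those with a given $i$ carry a decreasing subsequence along which $j$ increases. Thus the array $X$ is a standard Young tableau, and $Y$ becomes one when it is reflected from left to right.

Conversely, any two such $a\times b$ arrays define a permutation by $\pi(X(i,j))=Y(i,j)$. The rows divide $\pi$ into $a$ decreasing subsequences and the columns divide it into $b$ increasing subsequences, so $\pi\in E(a,b)$. The entry $Y(i,j)$ is the $i$th term of a longest increasing subsequence and the $j$th term of a longest decreasing subsequence, so its position has label $(i,j)$. The two constructions are therefore mutually inverse.
\end{proof}

Transposing tableaux shows that $f(a,b)=f(b,a)$. For rectangles, the hook-length formula \cite{FRT} reads
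\begin{equation}\label{Eq:Hook}
f(a,b)=\frac{(ab)!}{\prod_{i=1}^a\prod_{j=1}^b(i+j-1)}.
\end{equation}
For $a\geq0$ and $b\geq 1$, it gives
\begin{equation}\label{Eq:Ratio}
\frac{f(a+1,b)}{f(a,b)}=\prod_{j=1}^b\frac{ab+j}{a+j}.
\end{equation}
The $j$th factor equals $b-\frac{(b-1)j}{a+j}$, which is nondecreasing in $a$. Consequently, $\log f(a,b)$ is a convex function of each argument when the other is fixed.

\section{Permutations of Length \texorpdfstring{$k^3$}{k3} that Strongly Avoid \texorpdfstring{$\ide_{k+1}$}{id(k+1)}}\label{Sec:Proof}

Fix $k\geq 1$. The idea is to hold the bound on $\lis(\pi^2)$ at $k$ while the bound on $\lis(\pi)$ grows in steps of $2$. For $r\geq 0$, let
\[
\mathcal A_r=\{\pi\in S_{kr^2}:\lis(\pi)\leq r,\ \lis(\pi^2)\leq k\}.
\]
Then $\mathcal A_0=\{\varepsilon\}$, $\mathcal A_1=\{\delta_k\}$, and $\mathcal A_k=\SAv_{k^3}(\ide_{k+1})$.

\begin{lemma}\label{Lem:Step}
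If $r\geq 1$, then $|\mathcal A_{r+1}|\geq f(r,k)^4\,|\mathcal A_{r-1}|$.
\end{lemma}

\begin{proof}
Choose $\sigma\in\mathcal A_{r-1}$ and $\mu,\nu\in E(r,k)$, and put $\delta=\delta_{kr}$. Cut $[k(r+1)^2]$ into consecutive intervals $I_1,\ldots,I_5$ of lengths $kr$, $kr$, $k(r-1)^2$, $kr$, $kr$. Let $\pi$ map these onto $I_2,I_5,I_3,I_1,I_4$, with the patterns $\delta,\mu,\sigma,\nu,\delta$, respectively. In other words, $\pi$ is the inflation of $25314$ by these five blocks. Composing block by block, we find that $\pi^2$ maps $I_1,\ldots,I_5$ onto $I_5,I_4,I_3,I_2,I_1$, with the patterns $\mu\delta,\delta\mu,\sigma^2,\delta\nu,\nu\delta$, respectively. See Figure~\ref{Fig:Blocks}.

The blocks met by an increasing subsequence of $\pi$ correspond to an increasing subsequence of $25314$, and any such subsequence is contained in $25$, in $234$, or in $14$. Since $\lis(\delta)=1$, we have
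\[
\lis(\pi)\leq\max\{1+\lis(\mu),\ 1+\lis(\sigma)+1,\ \lis(\nu)+1\}\leq r+1.
\]
An increasing subsequence of $\pi^2$ stays in one block, so \eqref{Eq:Flip} gives
\[
\lis(\pi^2)=\max\{\lds(\mu),\ \lis(\sigma^2),\ \lds(\nu)\}\leq k.
\]
Hence $\pi\in\mathcal A_{r+1}$. Different triples $(\sigma,\mu,\nu)$ give different permutations $\pi$, and by Lemma~\ref{Lem:ES} there are $f(r,k)^4\,|\mathcal A_{r-1}|$ triples.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8]
\draw[gray!40] (0,0) grid (5,5);
\foreach \x/\y/\lab in {1/2/{\delta},2/5/{\mu},3/3/{\sigma},4/1/{\nu},5/4/{\delta}}
{\draw[thick] (\x-1,\y-1) rectangle (\x,\y);
 \node at (\x-0.5,\y-0.5) {$\lab$};}
\begin{scope}[shift={(7,0)}]
\draw[gray!40] (0,0) grid (5,5);
\foreach \x/\y/\lab in {1/5/{\mu\delta},2/4/{\delta\mu},3/3/{\sigma^2},4/2/{\delta\nu},5/1/{\nu\delta}}
{\draw[thick] (\x-1,\y-1) rectangle (\x,\y);
 \node at (\x-0.5,\y-0.5) {$\lab$};}
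\end{scope}
\end{tikzpicture}
\caption{The blocks of $\pi$ (left) and $\pi^2$ (right). Positions increase to the right and values increase upward.}
\label{Fig:Blocks}
\end{figure}

Applying Lemma~\ref{Lem:Step} with $r=k-1,k-3,\ldots$ until we reach $\mathcal A_0$ or $\mathcal A_1$ proves Theorem~\ref{Thm:Product}.

To compare the two lower bounds, put $p=\lfloor k/2\rfloor$ and $q=\lceil k/2\rceil$, so that $pq=\lfloor k^2/4\rfloor$ and $2pq=\lfloor k^2/2\rfloor$.

\begin{lemma}\label{Lem:Compare}
If $k\geq 3$, then $\displaystyle\prod_{i=1}^p f(k+1-2i,k)^4\geq\binom{2pq}{pq}^k f(p,q)^{2k}$.
\end{lemma}

\begin{proof}
For $k=3$ and $k=4$, the claim reads $5^4\geq 6^3$ and $462^4\geq 280^4$. Let $k\geq 5$. We first note that
\begin{equation}\label{Eq:Double}
\frac{f(p+1,q)}{f(p,q)}=\prod_{j=1}^q\frac{pq+j}{p+j}\geq 2^q .
\end{equation}
Indeed, the product is $42/5>2^3$ when $k=5$. When $k\geq 6$, each factor is at least $2$ because $pq\geq 3q\geq 2p+j$. Now
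\[
\prod_{i=1}^p f(k+1-2i,k)^4\ \geq\ f(k,q)^{4p}\ \geq\ f(2p,q)^{2k}\ \geq\ \big(2^{pq}f(p,q)\big)^{2k}.
\]
All three steps follow from the convexity of $\log f$ in each argument. The first uses that the $p$ numbers $k+1-2i$ have mean $q$. The second uses that $\log f(0,q)=0$ and $2p\leq k$. The third uses that each of the $p$ ratios $f(a+1,q)/f(a,q)$ with $p\leq a<2p$ is at least the ratio in \eqref{Eq:Double}. Since $2^{2pq}\geq\binom{2pq}{pq}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
For $k\geq 3$, the lower bound follows from Theorem~\ref{Thm:Product} and Lemma~\ref{Lem:Compare}. For $k=1$ it asks for one permutation, and $\ide_1$ will do. For $k=2$ it asks for four, and each of
\[
65873412,\qquad 78562143,\qquad 68572413,\qquad 75863142
\]
avoids $123$ and has the $123$-avoiding square $43218765$.

For the upper bound, let $\pi\in\SAv_{k^3}(\ide_{k+1})$, and suppose that $x_1<\cdots<x_t$ and $\pi(x_1)>\cdots>\pi(x_t)$. The word $w=\pi^2(x_1)\cdots\pi^2(x_t)$ is a subsequence of $\pi^2$, so $\lis(w)\leq k$. Read backward, it is the subsequence of $\pi$ in positions $\pi(x_t)<\cdots<\pi(x_1)$, so $\lds(w)\leq k$. The first part of Lemma~\ref{Lem:ES}, applied to the pattern of $w$, gives $t\leq k^2$. Thus $\pi\in E(k,k^2)$, and by the second part this set has $f(k^2,k)^2$ elements.
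\end{proof}

It remains to justify the growth rates stated in Section~\ref{Sec:Intro}. For $a\geq b\geq 1$, we have
\[
\left(\frac{b}{2e}\right)^{ab}\leq f(a,b)\leq b^{ab}.
\]
The left inequality follows from \eqref{Eq:Hook}, since $(ab)!\geq(ab/e)^{ab}$ and every factor in the denominator is at most $2a$. The right inequality holds because a standard tableau is determined by the column in which each entry lies. Hence $\log f(a,b)=ab\log b+O(ab)$. The logarithms of the two bounds in Theorem~\ref{Thm:Main} are therefore $\frac12k^3\log k+O(k^3)$ and $2k^3\log k+O(k^3)$.

For $1\leq r\leq k$, we have $0\leq r\log(k/r)\leq k$, so $\log f(r,k)=kr\log k+O(k^2)$. The $p$ numbers $k+1-2i$ sum to $pq$, so the logarithm of the product in Theorem~\ref{Thm:Product} is
\[
4pqk\log k+O(k^3)=k^3\log k+O(k^3).
\]

\section{Concluding Remarks and Open Problems}\label{Sec:Conclusion}

The first part of \cite[Question 7.1]{BurcroffDefant} asks whether $\SAv_{k^3}(\ide_{k+1})$ has an element of order greater than $4$ for each $k\geq 2$. The answer is yes. For $k=2$, Burcroff and Defant give the example $53827614$, of order $12$. For $k\geq 3$, take $r=k-1$ in the proof of Lemma~\ref{Lem:Step}. The permutation $\pi$ moves the intervals $I_1,I_2,I_5,I_4$ cyclically, so its order is a multiple of $4$, and $\pi^4$ acts on $I_1$ as $\nu\delta\mu\delta$. Once $\mu$ is fixed, at most one of the $f(k-1,k)^2>1$ choices of $\nu$ makes this the identity. Every other choice gives order at least $8$. We have not determined the full set of possible orders, which is the second part of their question.

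Theorems~\ref{Thm:Main} and~\ref{Thm:Product} place $\log|\SAv_{k^3}(\ide_{k+1})|$ between $(1+o(1))k^3\log k$ and $(2+o(1))k^3\log k$. The upper bound uses the condition on $\pi^2$ only to bound $\lds(\pi)$, so there may be room to lower it.

\begin{question}
Does $\log\big|\SAv_{k^3}(\ide_{k+1})\big|/(k^3\log k)$ tend to $1$ as $k\to\infty$?
\end{question}

\end{document}
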